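\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{\bf Shape invariant matrix superpotentials\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All irreducible shape invariant superpotentials $W_k=kQ+P+\frac1kR$ are found, with no restriction on the hermitian matrices $Q,P,R$ or on their dimension. Apart from those independent of $x$, they form four explicit families.

It is then proved that this form need not be assumed. Every irreducible shape invariant matrix potential which depends on $x$, and is rational in $k$ with fixed real poles, is generated by one of the four families. Nothing is supposed here about the dependence of the superpotential on $k$. Counterexamples show that none of the words ``rational'', ``fixed'' and ``real'' can be omitted. For a class of models with any number of channels the discrete spectrum is determined completely.
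\end{abstract}

\section{Introduction}

Supersymmetric quantum mechanics \cite{Witten} turns a spectral problem into an algebraic one when the potential is shape invariant \cite{Gen}. The classical scalar potentials with this property \cite{Khare} go back to Infeld and Hull \cite{IH}, who derived them from superpotentials
\begin{equation}\label{SP}
W_k=kQ+P+\frac1kR
\end{equation}
and noticed that finitely many further powers of the variable parameter $k$ bring nothing new. A scalar completeness result of another kind is given in \cite{BGM}.

Matrix superpotentials of the form (\ref{SP}) arise for particles with spin, the best known case being the Pron'ko--Stroganov problem \cite{Pron}. A class of $2\times2$ examples was described by Fukui \cite{Fu}. Nikitin and Karadzhov \cite{NK1} classified the superpotentials (\ref{SP}) in which $Q$ is a multiple of the unit matrix. They showed that the irreducible ones have dimension $n\le2$, and posed the problem for a general hermitian $Q$.

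Several parts of that problem have been solved since. Karadzhov \cite{K1} treated the case $R=0$ in any dimension. Paper \cite{NK2} deals with $n=2$, see also the survey \cite{N}. For larger $n$ it presents the solutions in which $Q$ commutes with $R$, but not the general solution. Lists for $n=3$ are given in \cite{NK2} and \cite{K2}. In all these papers the form (\ref{SP}) is a hypothesis.

In the present paper the problem is solved for every $n$ (Theorem \ref{T1}). One of the resulting families contains irreducible superpotentials of all dimensions and is absent from the earlier lists for $n=3$. After that the hypothesis (\ref{SP}) itself is removed. We first allow $W_k$ to be any rational function of $k$ with fixed real poles, for example any Laurent polynomial (Theorem \ref{T2}). Then we impose this condition on the potential only and leave the superpotential arbitrary (Theorem \ref{T3}). The list of potentials remains the same. Section \ref{spec} describes exactly solvable models on the line, and Section \ref{beyond} shows that the conditions which remain are necessary.

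\section{Shape invariant matrix potentials}

We consider Hamiltonians $H_k=-\p_x^2+V_k(x)$, where $V_k$ is a smooth hermitian $n\times n$ matrix on an open interval $\mathcal I$. The prime denotes $\p_x$, and multiples of the unit matrix are called scalar. We write $A\simeq B$ if $A-B$ is a scalar which does not depend on $x$. This scalar may depend on $k$.

The potential is shape invariant if there are hermitian matrices $W_k(x)$ such that
\begin{equation}\label{fact}
W_k^2-W_k'\simeq V_k,\qquad W_k^2+W_k'\simeq V_{k+1}.
\end{equation}
Any nonzero step of $k$ can be scaled to $1$. In terms of the superpotential the condition reads
\begin{equation}\label{SI}
W_k^2+W_k'\simeq W_{k+1}^2-W_{k+1}'.
\end{equation}
With $S_k=\frac12(V_{k+1}+V_k)$ and $D_k=\frac12(V_{k+1}-V_k)$, relations (\ref{fact}) become
\begin{equation}\label{SD}
W_k^2\simeq S_k,\qquad W_k'\simeq D_k,
\end{equation}
and they imply
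\begin{equation}\label{lin}
\{W_k,W_k'\}=S_k',\qquad [W_k,S_k]=0,
\end{equation}
where the braces denote the anticommutator.

A family of hermitian matrices depending on $k$ and $x$ is {\it nontrivial} if its $x$-derivative is not identically zero. It is {\it irreducible} if no proper nonzero subspace of $\C^n$ is invariant under all its members. By Schur's lemma only scalars then commute with it. A family is called {\it rational} if it has the form
\begin{equation}\label{rat}
\frac1{d(k)}\sum_{j=0}^m k^jA_j(x),
\end{equation}
with smooth hermitian $A_j$ and a real polynomial $d$. Thus the poles of a rational family are fixed, i.e., independent of $x$. We say that it has {\it real poles} if $d$ can be chosen without non-real zeros. Polynomials and Laurent polynomials in $k$ are included. A relation between rational families which holds for infinitely many $k$ holds identically.

\section{Irreducible superpotentials of arbitrary dimension}\label{irr}

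\subsection{The determining equations}

Substitute (\ref{SP}) into (\ref{SI}) and compare partial fractions in $k$. The matrices $Q'-Q^2$, $2P'-\{Q,P\}$, $\{R,P\}$, $R'$ and $R^2$ have to be constant scalars, and the last two conditions give $R'=0$. So (\ref{SI}) is equivalent to the system \cite{NK2}
\begin{gather}
Q'=Q^2+\nu,\qquad P'=\tfrac12\{Q,P\}+\varkappa,\label{QP}\\
R'=0,\qquad R^2=\omega^2,\qquad \{R,P\}=\tau,\label{RR}
\end{gather}
with real constants $\nu,\varkappa,\tau$ and $\omega\ge0$.

Equations (\ref{QP}) were solved in \cite{K1}, and we recall the solution. Let $E_1,\dots,E_r$ be the spectral projectors of $Q$ at one point. By the uniqueness theorem for differential equations, $Q=\sum q_a(x)E_a$, where the $q_a$ are distinct solutions of $q'=q^2+\nu$. We have $q_a=-u_a'/u_a$, where $u_a''=-\nu u_a$ and $u_a>0$ on $\mathcal I$. Each $u_a$ can be taken from the list
\begin{equation}\label{ulist}
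\begin{array}{ll}
\cos(\lambda x+\gamma_a),&\nu=\lambda^2>0,\\
|x+\gamma_a|,\quad 1,&\nu=0,\\
\cosh(\lambda x+\gamma_a),\quad|\sinh(\lambda x+\gamma_a)|,\quad e^{\mp\lambda x},\qquad&\nu=-\lambda^2<0.
\end{array}
\end{equation}
Put $u=\sum u_aE_a$ and $f_{ab}=(u_au_b)^{-1/2}$. The general solution for $P$ is
\begin{equation}\label{P}
P=\varkappa P_*+u^{-1/2}Mu^{-1/2}=\varkappa P_*+\sum_{a\le b}f_{ab}M_{ab}.
\end{equation}
Here $M$ is a constant hermitian matrix, $M_{aa}=E_aME_a$, and $M_{ab}=E_aME_b+E_bME_a$ for $a\ne b$. If $\nu\neq0$ then $P_*=Q/\nu$. If $\nu=0$ then $P_*=\sum p_aE_a$, where $p_a=\frac12(x+\gamma_a)$ for $u_a=|x+\gamma_a|$ and $p_a=x$ for $u_a=1$.

A function $f_{ab}$ is constant only if $q_a=-q_b$, and then both are constants with square $-\nu$. So this happens for at most one pair $a\le b$. We denote the corresponding term $f_{ab}M_{ab}$ by $M_0$, and set $M_0=0$ if there is no such pair.

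For $\nu=-\lambda^2<0$ some more notation is needed. Let $E_\pm$ be the projectors belonging to $q=\pm\lambda$ (zero if that solution does not occur), $E=E_++E_-$ and $M_\pm=E_\pm ME_\pm$. Then
\begin{equation}\label{EPE}
EPE=\delta(E_+-E_-)+M_0+e^{\lambda x}M_++e^{-\lambda x}M_-,\qquad\delta=-\varkappa/\lambda.
\end{equation}
The change $\lambda\to-\lambda$ interchanges $M_+$ and $M_-$. Let $F$ be the orthogonal projector onto the range of $M_+$. Then $FQ=\lambda F$ and $FM_0F=0$. Since $F$ is a polynomial in $M_+^2$, it commutes with every matrix which anticommutes with $M_+$.

The remaining task is to satisfy the last equation in (\ref{RR}) for all $x$.

\subsection{Linear independence}\label{ind}

Let $\mathcal L$ be the span of $1,q_1,\dots,q_r$ if $\nu\ne0$, and the span of $1,x$ if $\nu=0$. It contains the entries of $P_*$. We need two facts.
\begin{itemize}
\item[(a)] {\it The function $1$, the non-constant $q_a$ and their derivatives $q_a'$ are linearly independent. In particular, $Q'\not\equiv0$ implies $\tr Q'\not\equiv0$.}
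\item[(b)] {\it The non-constant functions $f_{ab}$, $a\le b$, are linearly independent modulo $\mathcal L$.}
\end{itemize}

To prove them, shift $x$ so that $0\in\mathcal I$. Let $\varphi,\chi$ solve $u''=-\nu u$ with $\varphi(0)=\chi'(0)=1$ and $\varphi'(0)=\chi(0)=0$. Then $t=\chi/\varphi$ is a coordinate near $0$, and $\varphi=(1+\nu t^2)^{-1/2}$. The numbers $\beta_a=q_a(0)$ are distinct, and $u_a$ is proportional to $\varphi\,(1-\beta_at)$. Hence
\[
q_a=\frac{\beta_a+\nu t}{1-\beta_at},\qquad
\varphi f_{ab}=\frac{\rm const}{\sqrt{(1-\beta_at)(1-\beta_bt)}}.
\]
A non-constant $q_a$ has exactly one pole on the Riemann sphere, a simple one at $t_a=1/\beta_a$. The only pole of $q_a'=q_a^2+\nu$ is a double one at the same point. This proves (a).

Square roots of rational functions with different sets of branch points are linearly independent over $\C(t)$, since continuation around these points multiplies them by different systems of signs. So a linear relation as in (b), once multiplied by $\varphi$, splits according to branch sets. The branch set of $\varphi f_{ab}$ is $\{t_a,t_b\}$ for $a\ne b$ and is empty for $a=b$. The branch set of a nonzero element of $\varphi\mathcal L$ consists of the roots of $1+\nu t^2$, and it equals $\{t_a,t_b\}$ only when $f_{ab}$ is constant. Only the rational functions are left to consider. The functions $1/(1-\beta_at)$ are independent, and for $\nu=0$ the non-constant ones are independent modulo $1$ and $t=x$. This proves (b).

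\subsection{Reduction to constant matrices}\label{red}

Let $W_k$ be nontrivial and $R\ne0$. We claim that
\begin{equation}\label{alg}
\varkappa=\tau=0,\qquad \{R,M_{ab}\}=0\quad\text{for all }a\le b.
\end{equation}
(For $n=3$ and non-constant $Q$ the first two equalities were obtained in \cite{K2}, also from linear independence.) Note that $R$ is invertible, and that a matrix which anticommutes with an invertible one is traceless.

By (b), $R$ anticommutes with $M_{ab}$ whenever $f_{ab}$ is not constant, and
\begin{equation}\label{rest}
\varkappa\{R,P_*\}+\{R,M_0\}=\tau.
\end{equation}
It is therefore enough to prove that $\varkappa=\tau=0$.

Suppose first that $\nu=0$ or $Q'\not\equiv0$. Then $\tr P_*'\not\equiv0$, while the derivative of (\ref{rest}) gives $\varkappa\tr P_*'=0$. So $\varkappa=0$. If $\tau\ne0$ then $M_0$ is invertible, because $M_0v=0$ implies $\tau|v|^2=v^\dag\{R,M_0\}v=0$. In that case all $q_a$ are constant. Hence $\nu=0$, $Q=0$ and $P=M_0$, so $W_k$ is trivial. Thus $\tau=0$.

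Suppose now that $Q$ is constant and $\nu=-\lambda^2<0$. Then $P$ is given by (\ref{EPE}), and by nontriviality we may assume $M_+\neq0$. Multiplying (\ref{rest}) by $F$ on both sides we get $2\delta RF=\tau F$. On the range of $F$ the matrix $R$ anticommutes with the invertible matrix $M_+$, so $\tr RF=0$. Hence $\tau=0$, and then $\delta=0$. This proves (\ref{alg}).

\subsection{Solution of the algebraic problem}\label{solalg}

Let $W_k$ be irreducible as well, and put $J=R/\omega$. The matrices $E_a,M,J$ then form an irreducible set. If $M=0$, relations (\ref{alg}) do not restrict $J$. We show that {\it if $M\ne0$, then either $J$ commutes with $Q$ or $n=2$}.

Put $\Delta_c=E_c-JE_cJ$, so that $\sum\Delta_c=0$. We have $E_aM_{ab}=M_{ab}E_b$, and $E_cM_{ab}=M_{ab}E_c=0$ for $c\notin\{a,b\}$. By (\ref{alg}) the same relations hold with $\Delta$ in place of $E$. Consequently $\Delta_cM_{aa}=0$ for all $c$, and $\Delta_aM_{ab}=-\Delta_bM_{ab}$ for $a\neq b$.

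The common kernel of all $M_{ab}$ is invariant under $E_c$, $M$ and $J$, so it is zero. The ranges of the $M_{ab}$ therefore span $\C^n$. If $J$ does not commute with $Q$, then some $\Delta_c\ne0$, and there is a pair $a\ne b$ with
\[
G=\Delta_aM_{ab}=-\Delta_bM_{ab}\ne0.
\]
Consider the subspace
\[
L=\{v:\ M_{cd}M_{ab}^{\,j}v=0\ \text{ for all } j\ge0\text{ and all }\{c,d\}\ne\{a,b\}\}.
\]
It is invariant under all $M_{cd}$, including $M_{ab}$, and under $J$. It is also invariant under the projectors, since a projector can be moved to the left through any $M_{cd}$ at the price of changing its index. Further, $M_{ab}G=\Delta_bM_{ab}^2=-GM_{ab}$. For $\{c,d\}\ne\{a,b\}$ we have $M_{cd}G=0$, because one of $a,b$ lies outside $\{c,d\}$. So $L$ contains the range of $G$, and by irreducibility $L=\C^n$.

It follows that $M=M_{ab}$ is invertible and $E_a+E_b=1$. Both involutions $Z=E_a-E_b$ and $J$ anticommute with $M$, so $ZJ$ and $M$ have a common eigenvector $v$. The span of $v$ and $Zv$ is invariant under $M$, $Z$ and $J$, whence $n=2$. In a suitable basis $Z=\sigma_3$ and $M=\mu\sigma_1$, where $\sigma_j$ are the Pauli matrices. Then $J$ is a real combination of $\sigma_2$ and $\sigma_3$.

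\section{The complete list of superpotentials and potentials}

The case $R=0$ is covered by (\ref{P}). For $R\ne0$ three possibilities have been found: $M=0$; $J$ commutes with $Q$ and anticommutes with $M$; and the two-dimensional case. Conversely, in each of them equations (\ref{QP}) and (\ref{RR}) hold. We have proved the following.

\begin{theorem}\label{T1}
Let $u=\diag(u_1,\dots,u_n)$, where the entries are taken from one line of (\ref{ulist}) with a common $\lambda$ and may repeat, and let $Q=-u'u^{-1}$. Up to a constant unitary transformation, every nontrivial irreducible shape invariant superpotential (\ref{SP}) is one of
\begin{gather}
W_k=kQ+u^{-1/2}Mu^{-1/2}+\varkappa P_*,\label{W1}\\
W_k=kQ+\frac\omega kJ,\label{W2}\\
W_k=kQ+u^{-1/2}\begin{pmatrix}0&K\\K^\dag&0\end{pmatrix}u^{-1/2}
+\frac\omega k\begin{pmatrix}1_s&0\\0&-1_{n-s}\end{pmatrix},\label{W3}\\
W_k=kQ+\frac{\mu\sigma_1}{\sqrt{u_1u_2}}+\frac\omega k(\sigma_3\cos\theta+\sigma_2\sin\theta),\qquad n=2.\label{W4}
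\end{gather}
Here $M=M^\dag$, $J=J^\dag=J^{-1}$ and the $s\times(n-s)$ matrix $K$ are arbitrary constant matrices, $\omega>0$, and $\varkappa,\mu,\theta\in\R$. Conversely, all superpotentials (\ref{W1})--(\ref{W4}) are shape invariant.
\end{theorem}

For all four families, equations (\ref{QP}) and (\ref{RR}) with $\tau=0$ give
\begin{gather}
W_k^2-W_k'+\epsilon_k=\hat V_k,\qquad W_k^2+W_k'+\epsilon_k=\hat V_{k+1},\label{fac2}\\
\hat V_k=k(k-1)Q'+(2k-1)P'+P^2+\{Q,R\},\qquad
\epsilon_k=\nu k^2+2\varkappa k-\frac{\omega^2}{k^2}.\label{pot}
\end{gather}

Irreducibility can be tested at one point $x$, since a subspace invariant under $Q,P,R$ there stays invariant by (\ref{QP}) and (\ref{RR}). If the entries of $Q$ are distinct, join $i$ and $j$ whenever $P_{ij}\ne0$ or $R_{ij}\neq0$. The superpotential is irreducible exactly when this graph is connected.

Family (\ref{W1}) is that of \cite{K1}. Families (\ref{W3}) and (\ref{W4}) occur in \cite{NK2}, and the five matrix superpotentials of \cite{NK1} are equivalent to (\ref{W3}) with $n=2$ and $u_1=u_2$. Family (\ref{W2}) has irreducible members in every dimension: take distinct entries in $Q$ and $J=1-2vv^\dag$, where $v$ is a unit vector without zero components. For $n=3$ these members do not appear in the lists of \cite{NK2,K2}. In \cite{NK2} the case $P=0$ is regarded as reducible because $Q$ can be diagonalized, but $R$ need not be diagonal in the same basis.

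\section{Superpotentials rational in the variable parameter}\label{rational}

We now give up the form (\ref{SP}). The behaviour of $W_k$ is studied first at real poles and then at infinity.

\subsection{Real poles}\label{poles}

Let $W$ and $V$ be rational families such that
\begin{equation}\label{ric}
W^2-W'=V+\Lambda,\qquad\Lambda'=0,\qquad[\Lambda,W]=0.
\end{equation}
A non-scalar $\Lambda=\Lambda(k)$ will be needed only in Section \ref{arb}. The order of a pole is understood as the maximum over $x$. We prove the following assertion.

{\it If $V$ is regular at a real point $k_0$, then so is $W'$. If in addition $\Lambda$ is scalar and $W$ has a pole of order $p\ge1$ at $k_0$, then $\tr W'=O((k-k_0)^p)$.}

Let $\Lambda$ be scalar and $\varepsilon=k-k_0$. We may suppose that $W=\varepsilon^{-p}A(x)+\dots$ with $p\ge1$ and $A\not\equiv0$. By (\ref{ric}), $A^2$ is a constant scalar. It is not zero, because $A$ is hermitian. Hence $W^{-1}=O(\varepsilon^p)$ for every $x$. Differentiating (\ref{ric}) gives $\{W,W'\}=W''+V'$, and commuting it with $W$ gives $[W,W']=[V,W]$. The sum of these relations is the usual intertwining condition, cf.\ \cite{AV}. We write it as
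\begin{equation}\label{key}
2W'=W^{-1}(W''+V')+W^{-1}VW-V.
\end{equation}
If $W'$ had a pole of order $l\ge1$, the right-hand side would have a pole of order at most $\max(l-p,0)<l$. So $W'$ is regular, and the trace of (\ref{key}) is $O(\varepsilon^p)$.

For general $\Lambda$ we use Rellich's theorem \cite[Chapter II, \S6]{Kato}: a hermitian matrix analytic in a real parameter is diagonalized by a unitary matrix analytic in that parameter. Apply it to $\varepsilon^l\Lambda$ with $l$ large, and group the identically equal eigenvalues. By (\ref{ric}), $W$ and $V$ become block diagonal, and $\Lambda$ is scalar in each block. The above argument used only Laurent expansions at $k_0$, so it applies to every block. The assertion is proved.

It has the following consequence. {\it If (\ref{ric}) holds and $V_{k+1}\simeq V_k+2W_k'$, then $V$ has no real poles after subtraction of a scalar function of $k$.} Indeed, fix $x_0\in\mathcal I$ and normalize $V$ by $\tr V_k(x_0)=0$, moving the subtracted scalar into $\Lambda$. Then $V_{k+1}=V_k+2W_k'-\frac2n\tr W_k'(x_0)$. So regularity of $V$ at a real point $k_0$ implies regularity at $k_0+1$. Since $V$ is regular at all large negative $k$, it is regular on $\R$.

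\subsection{Growth at infinity}\label{growth}

{\it Let $V_k$ be a polynomial of degree $m$ in $k$, with $\tr V_k(x_0)=0$. Suppose that (\ref{fact}) holds on an unbounded set of positive $k$, with hermitian $W_k$ such that $W_k'\not\equiv0$. Then $W_k=O(k)$ as $k\to\infty$ in this set, and $m\le2$.}

By (\ref{SD}), all $W_k$ and $W_k'$ lie in one finite-dimensional space of matrix functions. We fix a norm on it. If $V$ does not depend on $k$, then $W_k'$ is a nonzero constant scalar $\rho_k$. Now (\ref{lin}) gives $2\rho_kW_k=V'$ and $2\rho_k^2=V''$, so $W_k$ is bounded.

Let $m\ge1$, and let $A(x)$ be the leading coefficient of $V_k$. By the normalization $A\not\simeq0$. We have
\[
S_k=k^mA+O(k^{m-1}),\qquad D_k=\tfrac m2k^{m-1}A+O(k^{m-2}).
\]
Hence the norms $w_k=\|W_k\|$ and $d_k=\|W_k'\|$ satisfy
\begin{equation}\label{wd}
c_1k^{m-1}\le d_k\le c_2w_k
\end{equation}
for large $k$, with positive constants $c_1,c_2$.

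Suppose that $w_k/k\to\infty$ along a sequence. Then $k^m=o(w_kd_k)$ and $k^m=o(w_k^2)$. Passing to a subsequence, let $W_k/w_k\to Y$ and $W_k'/d_k\to Z$. Both limits are hermitian and have norm $1$, and $Z$ is a linear combination of $A$ and $1$. From $W_k^2\simeq S_k$ we see that $Y^2$ is a constant scalar, so $Y(x)$ is invertible for all $x$. Dividing relations (\ref{lin}) by $w_kd_k$ and by $w_kk^m$ respectively, we obtain $\{Y,Z\}=0$ and $[Y,A]=0$. Thus $Y$ both commutes and anticommutes with $Z$, so $Z=0$, a contradiction. Therefore $W_k=O(k)$, and (\ref{wd}) gives $m\le2$.

\subsection{The number of poles}\label{number}

Let $W_k$ be a nontrivial rational solution of (\ref{SI}) with real poles. By Section \ref{poles}, its normalized potential and its derivative $W_k'$ are polynomials in $k$. By Section \ref{growth},
\begin{equation}\label{WX}
W_k=kQ(x)+P(x)+X(k),\qquad X(k)=\frac Rk+O(k^{-2})\quad(k\to\infty),
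\end{equation}
where $X$ does not depend on $x$. The terms of order $k$ and $1$ in (\ref{SI}) show that $Q$ and $P$ satisfy (\ref{QP}). It remains to show that $X$ has at most one pole, and that this pole is simple.

Suppose that $Q'\not\equiv0$. By (a) there is a point $x$ at which $\tr W_k'=k\tr Q'+\tr P'$ has degree exactly one in $k$. By Section \ref{poles}, a pole of $X$ of order $p$ is a zero of this polynomial of order at least $p$. The claim follows.

Suppose that $Q$ is constant. Since $W_k^2\simeq S_k$ and $S_k$ is a polynomial,
\begin{equation}\label{g}
\{kQ+P,X\}+X^2=\{Q,R\}+g(k)
\end{equation}
with a scalar rational function $g$. Differentiation gives $\{P',X\}=0$. If $\nu=0$, then $Q=0$ and $P'=\varkappa\ne0$, so $X=0$. Otherwise $P$ is given by (\ref{EPE}), we may assume $M_+\ne0$, and $X$ anticommutes with $M_+$. Multiplying (\ref{g}) by $F$ on both sides we get
\[
2(\lambda k+\delta)XF+X^2F=F\{Q,R\}F+g(k)F.
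\]
On the range of $F$, conjugation by $M_+$ reverses the sign of the first term and preserves $X^2F$ and $gF$. Subtracting the conjugated equation we see that $(\lambda k+\delta)XF$ is constant. So $g$, and with it $W_k^2$, has at most one pole, of order at most two. At a real pole of order $p$ the leading coefficient of $W_k$ is hermitian, so $W_k^2$ has there a pole of order $2p$. The claim follows again, and we arrive at the next result.

\begin{theorem}\label{T2}
Every nontrivial shape invariant superpotential which is rational in $k$ with real poles has the form $W_k=kQ+P+R/(k-k_*)$ with $k_*\in\R$. If it is irreducible, then up to a shift of $k$ and a constant unitary transformation it is one of (\ref{W1})--(\ref{W4}).
\end{theorem}

\section{Potentials with arbitrary superpotentials}\label{arb}

A model is specified by its potential, so it is preferable to have a hypothesis on $V_k$ alone. In this section $V_k$ is a nontrivial irreducible rational family with real poles. We suppose only that for each $k$ in a progression $\mathcal K=\{k_0,k_0+1,\dots\}$, free of poles, some hermitian $W_k$ satisfies (\ref{fact}). By nontriviality $W_k'\not\equiv0$ for large $k\in\mathcal K$. According to (\ref{SD}),
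\begin{equation}\label{WT}
W_k=\int_{x_0}^xD_k\,dx+\rho x+T,
\end{equation}
where the scalar $\rho$ and the matrix $T$ depend on $k$ in an unknown way. Our aim is to reduce this situation to Theorem \ref{T2}.

\subsection{The scalar $\rho$}\label{rho}

Allow $k,\rho,T$ to be complex. For matrices (\ref{WT}) the condition $W_k^2\simeq S_k$ is a system of algebraic equations in $k,\rho,T$. By Chevalley's theorem on projections, the pairs $(k,\rho)$ for which it has a solution $T$ form a constructible set. So there are two cases. Either at least two values of $\rho$ exist for all but finitely many $k$, or exactly one value exists for all but finitely many $k$. In the second case this value is a rational function $\rho(k)$. Its coefficients are real, because it is real at the large points of $\mathcal K$.

Consider the first case. For large $k\in\mathcal K$ there is a second solution $\widetilde W$, and $W_k-\widetilde W=2a_k(x-C_k)$ with a number $a_k\neq0$ and a constant matrix $C_k$. We have $\{W_k+\widetilde W,W_k-\widetilde W\}\simeq0$, and the map $Y\mapsto\{Y,x-C_k\}$ is injective for all but finitely many $x$. Hence $W_k+\widetilde W=2b_k(x-C_k)^{-1}$ with a number $b_k$. Thus
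\begin{gather*}
W_k=a_k(x-C_k)+b_k(x-C_k)^{-1},\\
W_k^2\pm W_k'\simeq a_k^2(x-C_k)^2+(b_k^2\mp b_k)(x-C_k)^{-2}.
\end{gather*}
Condition (\ref{SI}) is now an identity between rational functions of $x$. Its expansion at $x=\infty$ shows that $a_k^2=a^2$ and $C_k=C$ do not depend on $k$. All $V_k(x)$ then commute, so $n=1$, and $a,b_k,C$ are real. Since $D_k\simeq-b_k(x-C)^{-2}$, the number $b_k$ is a rational function of $k$. By (\ref{SI}), $(b_{k+1}+b_k)(b_{k+1}-b_k+1)=0$, so $b_k=0$ or $b_k={\rm const}-k$. Hence $V_k$ is generated by the superpotential $a(x-C)+b_k/(x-C)$, which is of type (\ref{W1}).

From now on we are in the second case, so $\rho$ is rational.

\subsection{The potential is quadratic in $k$}

Once $\rho(k)$ is fixed, (\ref{lin}) is a linear system for the hermitian matrix $T$, with coefficients in $\R(k)$. It is solvable for infinitely many $k$, and so it is solvable over $\R(k)$. Let $\widehat W_k$ be the rational family (\ref{WT}) given by such a solution. By (\ref{lin}), the matrix $\widehat W_k^2-S_k$ is independent of $x$ and commutes with $\widehat W_k$. Hence $\widehat W$ and $V$ satisfy (\ref{ric}), and $V_{k+1}\simeq V_k+2\widehat W_k'$.

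By Section \ref{poles}, the normalized potential has no real poles. By hypothesis it has no others, so it is a polynomial. Section \ref{growth} then gives $W_k=O(k)$ and
\[
V_k\simeq k(k-1)A+(2k-1)B+U,\qquad \widehat W_k'=kA+B+\rho(k).
\]
Here $A(x),B(x),U(x)$ form an irreducible set, and $\rho$ has been redefined according to the normalization. We have $\rho=O(k)$, and by absorbing its polynomial part into $A$ and $B$ we arrange that $\rho(\infty)=0$.

A limit point $Q$ of $W_k/k$ satisfies $Q'=A$ and $Q^2\simeq A$. So it solves the first equation (\ref{QP}), and $A=\sum q_a'E_a$.

\subsection{Uniqueness of the superpotential}

The homogeneous system for a constant matrix $N$ which corresponds to (\ref{lin}) is
\begin{equation}\label{hom}
\{N,kA+B+\rho(k)\}=0,\qquad[N,k^2A+2kB+U]=0.
\end{equation}
Let $N\ne0$ solve it for a non-real $k$. Multiply the first equation by $N^\dag$ and take the imaginary part of the trace. With the Hilbert--Schmidt norm this gives
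\[
{\rm Im}\,k\,\sum_aq_a'(x)\left(\|NE_a\|^2+\|E_aN\|^2\right)+2\|N\|^2\,{\rm Im}\,\rho(k)=0.
\]
By (a) we conclude that
\begin{equation}\label{obs}
\rho(k)\in\R,\qquad NE_a=E_aN=0\ \text{ if }q_a'\not\equiv0,\qquad NA=AN=0.
\end{equation}

Suppose that $W_k\ne\widehat W_k$ for infinitely many $k\in\mathcal K$. The differences solve (\ref{hom}), so (\ref{hom}) has a nonzero polynomial solution $N(k)$ with hermitian coefficients. By (\ref{obs}), $\rho$ is real on an open subset of $\C$, whence $\rho=0$. Also $N(k)A=AN(k)=0$ identically. For real $k$ the matrix $N(k)^2$ commutes with $A$, $B$ and $U$, so it is scalar. Hence $N(k)$ is invertible for all but finitely many real $k$, and $A=0$. Now $N(k)$ anticommutes with $B(2kB+U)$, which is therefore traceless for infinitely many $k$. So $\tr B^2=0$ and $W_k'\equiv0$, a contradiction.

Thus $W_k=\widehat W_k$ for all large $k\in\mathcal K$. The rational family $\widehat W_k$ then satisfies (\ref{fact}) identically, and we omit the hat.

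\subsection{Absence of non-real poles}

At a pole of $\rho$, the leading Laurent coefficient of $\{W_k,W_k'\}$ would be twice the product of those of $W_k$ and $\rho$. This is impossible, because $S_k'$ is a polynomial. So $\rho=0$, and $W_k$ has the form (\ref{WX}) with $Q'=A$ and $P'=B$. Expanding (\ref{SI}) and (\ref{SD}) at $k=\infty$ we obtain (\ref{QP}) and $U\simeq P^2+\{Q,R\}$.

Suppose that $X$ has a non-real pole $k_1$, with leading coefficient $N\ne0$. By (\ref{lin}), $N$ solves (\ref{hom}) at $k=k_1$. Let $E$ be the sum of those $E_a$ for which $q_a$ is constant. By (\ref{obs}),
\[
N=ENE,\qquad NA=AN=0,\qquad\{N,B\}=0,\qquad[N,2k_1B+U]=0.
\]
In particular $NB=NEBE$ and $\{N,EBE\}=0$. We show that $NB=0$.

The case $\nu>0$ does not occur, since then $E=0$. If $\nu=0$, then $EBE=\varkappa E$, so $NB=\varkappa N=0$. Let $\nu=-\lambda^2<0$ and $y=e^{\lambda x}$. By (\ref{EPE}), $EBE=\lambda(yM_+-y^{-1}M_-)$, so $N$ anticommutes with $M_\pm$. It therefore commutes with $F$ and with
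\[
F(2k_1B+U)F=2k_1\lambda yM_++(\delta F+yM_+)^2+\sum_{q_b\ne\lambda}\frac y{u_b}FME_bMF+{\rm const}.
\]
Each $u_b$ is a linear combination of $y$ and $y^{-1}$. So this matrix is a rational function of $y$, and its odd part is $2(\lambda k_1+\delta)yM_+$. Since $k_1$ is not real, $\lambda k_1+\delta\ne0$. Hence $N$ also commutes with $M_+$, which gives $NM_+=0$. In the same way $NM_-=0$.

So $NB=BN=0$, and $N$ commutes with $A$, $B$ and $U$. It is then a nonzero scalar, so $A=B=0$ and $W_k'\equiv0$. This contradiction shows that the poles of $W_k$ are real. Moreover $W_k$ is irreducible, because $V_k$ is. Theorem \ref{T2} now applies and, together with Section \ref{rho}, gives the main result.

\begin{theorem}\label{T3}
Let $V_k$ be a nontrivial irreducible $n\times n$ potential, rational in $k$ with real poles. Suppose that for each $k=k_0,k_0+1,\dots$ relations (\ref{fact}) hold with some hermitian $W_k$. Then, up to a shift of $k$ and a constant unitary transformation, $V_k\simeq\hat V_k$, where $\hat V_k$ is the potential (\ref{pot}) generated by one of the superpotentials (\ref{W1})--(\ref{W4}). If $n\ge2$, then $W_k$ coincides with that superpotential for all but finitely many of these $k$.
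\end{theorem}

The last assertion fails for $n=1$: the potential $x^2$ admits $W_k=\pm x$ with an arbitrary sequence of signs.

\section{Exactly solvable problems with any number of channels}\label{spec}

Take any of the superpotentials (\ref{W1})--(\ref{W4}) with $u_i=\cosh(x+\gamma_i)$ and $\varkappa=0$. In case (\ref{W1}) put $\omega=0$ and omit the terms with $1/k$. The potential (\ref{pot}) is bounded on $\R$ and tends to $\mp2R$ as $x\to\pm\infty$. So $H_k=-\p_x^2+\hat V_k$ is self-adjoint in $L^2(\R,\C^n)$, with essential spectrum $[-2\omega,\infty)$. By (\ref{fac2}),
\begin{equation}\label{aa}
H_k=a_k^+a_k^-+\epsilon_k,\qquad H_{k+1}=a_k^-a_k^++\epsilon_k,\qquad a_k^\mp=\pm\p_x+W_k,
\end{equation}
where $\epsilon_k=-k^2-\omega^2/k^2$.

Let $k<-\sqrt\omega$. The limit $W_k(+\infty)=|k|+R/k$ is positive definite, and $W_k(-\infty)=-|k|+R/k$ is negative definite. The equation $a_k^\mp\psi=0$ implies $(|\psi|^2)'=\mp2\psi^\dag W_k\psi$. Hence all solutions of $a_k^-\psi=0$ are square integrable, and no nonzero solution of $a_k^+\psi=0$ is. For a closed densely defined operator $a$, the operator $a^*a$ on $(\ker a)^\perp$ is unitarily equivalent to $aa^*$ on $(\ker a^*)^\perp$ \cite{Deift}. Therefore $H_k$ is unitarily equivalent to $\epsilon_k1_n\oplus H_{k+1}$. We repeat this step until the parameter enters the interval $[-\sqrt\omega,1+\sqrt\omega]$.

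At both ends of this interval $H_k\ge-2\omega$, by (\ref{aa}) with $k=-\sqrt\omega$. Since $Q'\le0$, formula (\ref{pot}) shows that the quadratic form of $H_k$ is concave in $k$. The bound therefore holds on the whole interval, and no further levels exist.

Thus {\it for $k<-\sqrt\omega$ the discrete spectrum of $H_k$ consists exactly of the levels}
\[
-(k+j)^2-\frac{\omega^2}{(k+j)^2},\qquad j\in\mathbb Z,\quad 0\le j<|k|-\sqrt\omega,
\]
{\it and each of them has multiplicity $n$.} The eigenvectors are $a_k^+\cdots a_{k+j-1}^+\psi$ with $a_{k+j}^-\psi=0$.

\section{Shape invariant potentials outside the list}\label{beyond}

One may hope that Theorems \ref{T2} and \ref{T3} hold for every rational dependence on $k$, or for every finite sum of products of a function of $k$ and a function of $x$. Both statements are false. None of the potentials below is quadratic in $k$ up to a scalar. We use the notation
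\[
\langle z\rangle=\begin{pmatrix}0&z\\\bar z&0\end{pmatrix}.
\]

\subsection{Non-real poles}

Let
\[
W_k=k^2+k+1+\left\langle\frac{e^{2\ri x}}{(k+\ri)(k+1+\ri)}\right\rangle,\qquad
V_k=2\left\langle\frac{k-\ri}{k+\ri}\,e^{2\ri x}\right\rangle.
\]
Relations (\ref{fact}) follow from the identities $k^2+k+1\pm\ri=(k\pm\ri)(k+1\mp\ri)$. Both families are rational and irreducible. For fixed $k$, the potential is equivalent to the Mathieu-like matrix potential studied by Adler and Veselov \cite{AV}.

Non-real poles are possible even when $W_k=kQ+O(1/k)$ with $Q'>0$. On $(0,\pi/2)$ put $Q_0=\diag(\tan x,-\cot x)$, $v=(\cos x,\sin x)^T$ and $\Pi=vv^T$. Since $Q_0v=-v'$ and $\sigma_2v=\ri v'$, we have $\{Q_0,\Pi\}=-\Pi'$ and $[\sigma_2,\Pi]=\ri\Pi'$. Define
\begin{gather*}
W_k=kQ+\frac1kR+\Pi\otimes\langle y_k\rangle,\qquad y_k=\frac{4\ri k}{(k^2-\ri)^2-k^2},\\
Q=Q_0\otimes1,\qquad R=\sigma_2\otimes\sigma_3+1\otimes\sigma_1.
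\end{gather*}
Using $Q'=Q^2+1$ and $R^2=2$ we find
\begin{align*}
W_k^2\pm W_k'\simeq{}&k(k\pm1)Q'+\{Q,R\}+\Pi'\otimes\left\langle\left(\tfrac\ri k-k\pm1\right)y_k\right\rangle\\
&+\left(|y_k|^2+\tfrac2k\,{\rm Re}\,y_k\right)\Pi\otimes1.
\end{align*}
The last coefficient vanishes, and $(\frac\ri k-k\pm1)y_k=-4\ri/(k(k\pm1)-\ri)$. So (\ref{fact}) holds with
\[
V_k=k(k-1)Q'+\{Q,R\}-\Pi'\otimes\left\langle\frac{4\ri}{k(k-1)-\ri}\right\rangle.
\]
This potential is irreducible. Indeed, the matrices commuting with all its residues are spanned by $1$ and $\sigma_2\otimes\sigma_3$, and the latter does not commute with $Q'(x)$ for $x\neq\pi/4$.

\subsection{Non-rational coefficients}

Let $u$ be one of the functions (\ref{ulist}) with non-constant $q=-u'/u$. Let $\beta\ne0$ be real, $\omega>0$, and $h_k=\Gamma(k+\ri\beta)/\Gamma(k-\ri\beta)$. For real $k$ we have $|h_k|=1$ and $h_{k+1}=h_k(k+\ri\beta)/(k-\ri\beta)$. Since $(u^{-2\ri\beta})'=2\ri\beta q\,u^{-2\ri\beta}$, relations (\ref{fac2}) hold for the irreducible families
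\begin{gather}
W_k=kq+\omega\left\langle\frac{h_k\,u^{-2\ri\beta}}{k-\ri\beta}\right\rangle,\qquad
\hat V_k=k(k-1)q'+2\omega q\left\langle h_k\,u^{-2\ri\beta}\right\rangle,\label{tw}\\
\epsilon_k=\nu k^2-\frac{\omega^2}{k^2+\beta^2}.\notag
\end{gather}
Here even the dependence of $\epsilon_k$ on $k$ differs from (\ref{pot}).

These numbers are true energy levels. Take $u=\cos x$ on $(-\pi/2,\pi/2)$ and $k\ge2$. The operator $-\p_x^2+k(k-1)\sec^2x$ is essentially self-adjoint on test functions, and the second term of $\hat V_k$ has relative bound zero with respect to it. So (\ref{aa}) holds for the closures. For nonzero solutions of $a_k^\mp\psi=0$, the norm $|\psi|$ lies between two positive multiples of $(\cos x)^{\pm k}$. As in Section \ref{spec}, $H_k$ is equivalent to $\epsilon_k1_2\oplus H_{k+1}$. Since $H_{k+j}\ge\epsilon_{k+j}\to\infty$, the spectrum consists of the double eigenvalues $\epsilon_{k+j}$, $j=0,1,\dots$

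\subsection{Poles which depend on $x$}

Here counterexamples are known already for $n=1$. They are the potentials related to exceptional orthogonal polynomials \cite{Quesne,OS}. The simplest is generated by
\[
W_k=x-\frac kx+\frac{2x}{x^2+k-\frac12}-\frac{2x}{x^2+k+\frac12},
\]
whose poles in $k$ are real but move with $x$.

\section{Discussion}

The classification problem posed in \cite{NK1} has a short answer in every dimension. For irreducible superpotentials with $R\ne0$ and $n\ge3$, either $P$ vanishes or $R$ commutes with $Q$. The form (\ref{SP}), which entered the matrix theory as a generalization of one example, is forced as soon as the potential is rational in $k$ with fixed real poles. In particular, Theorem \ref{T3} describes all nontrivial irreducible shape invariant matrix potentials which are polynomial in the variable parameter.

Section \ref{beyond} shows that this description stops being valid when any one of the three conditions on the $k$-dependence is dropped. We have not classified the potentials in those wider classes. Family (\ref{tw}) suggests one direction for doing so. Its phase $h_k$ is removed by a unitary matrix which depends on $k$ but not on $x$. It is thus a quadratic family whose shape invariance holds only up to such a transformation, a phenomenon with no scalar counterpart. The analogous closure for potentials independent of $k$ is studied in \cite{AV}.

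\end{document}
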